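\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{Abelian covers and their arc-types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\em arc-type\/} of a finite vertex-transitive graph of valency $d$ is the marked
partition $n_1+\dots+n_t+(m_1+m_1)+\dots+(m_s+m_s)$ of $d$ that records the sizes and the
pairing of the orbits of a vertex-stabiliser on the arcs leaving the vertex.
Conder, Pisanski and \v{Z}itnik proved that all marked partitions occur, apart from
$1+1$ and $(1+1)$.
In this paper, we give a short and self-contained proof of their theorem.
One explicit construction, an abelian cover of a Cayley multigraph for
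$\bZ_2^{\,t}\times\bZ_3^{\,s}$, deals with every marked partition of every $d\ge 3$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Vertex-transitive graphs are commonly sorted into classes by the way their automorphisms act
on arcs. At one extreme are the arc-transitive graphs. At the other are the graphical regular
representations, in which no two arcs leaving a vertex are equivalent; the $3$-valent ones are
the subject of a book by Coxeter, Frucht and Powers \cite{Coxeter}.
In between lie, among others, the half-arc-transitive graphs, which Bouwer \cite{Bouwer}
showed to exist for every even valency from $4$ onwards.

Conder, Pisanski and \v{Z}itnik \cite{CPZ} brought these classes together as follows.
Let $Y$ be a finite vertex-transitive graph of valency $d$. Reversing all the arcs in an
orbit of $\Aut(Y)$ gives the {\em paired\/} orbit, which may or may not be the same one.
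Count the arcs of each orbit that leave a fixed vertex. If the self-paired orbits give
$n_1,\dots,n_t$, and the two members of the $j$th remaining pair give $m_j$ each,
then the {\em arc-type\/} of $Y$ is
\begin{equation}\tag{$\dagger$}\label{arctype}
\Pi \ = \ n_1+\dots+n_t+(m_1+m_1)+\dots+(m_s+m_s).
\end{equation}
Any expression of this form, with positive integer terms adding up to $d$, is a
{\em marked partition\/} of $d$, and it is {\em realisable\/} if it is the arc-type of some
finite simple vertex-transitive graph.

The main theorem of \cite{CPZ} says that only $1+1$ and $(1+1)$ fail to be realisable.
Its proof takes Cartesian products of twelve kinds of building blocks, which are assembled by a
case analysis. It relies on the structure of automorphisms of Cartesian products, on Macbeath's
theorem about generators of ${\rm PSL}(2,p)$, on a study of Bouwer's graphs \cite{CZ}, and on
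the inspection of particular small graphs.
Later Conder and Poznanovi\'c \cite{CP} showed that for $d\ge 3$ each arc-type is shared by
infinitely many connected Cayley graphs.

A second approach was pointed out by Poto\v{c}nik and Spiga \cite{PS}.
Using the work of Bryant and Kov\'acs on Lie representations, they showed that under a mild
condition, any group $G$ of automorphisms of a finite graph is the largest group that lifts to
some finite regular cover. They conjectured that the lift of $G$ can be made the full
automorphism group of the cover, and observed that this would give all arc-types.
Spiga \cite[Theorem~1.1]{Spiga} has very recently proved the conjecture;
the same lifting question is also treated in \cite{Riemann}.

In this paper, we follow the covering approach, but use none of these results.
Our main observation is that for arc-types it is enough to lift a {\em centraliser}, and that
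this can be done by a single abelian cover with a simple formula.
If $q_1,\dots,q_r$ are automorphisms of a suitable multigraph with integral cycle space $L$,
and $\lambda$ is a large integer, then the cover defined by the subgroup
$$
K \ = \ (\lambda^r-q_1-\lambda q_2-\dots-\lambda^{r-1}q_r)\,L
$$
has as its automorphism group precisely the lift of the centraliser of $q_1,\dots,q_r$.
The reason is that $K$ has no short non-zero vectors. This one property both forces all
automorphisms of the cover to project (Section~\ref{sec:projection}), and prevents unwanted
automorphisms from lifting (Section~\ref{sec:centralisers}).
Then in Section~\ref{sec:realise} we obtain every marked partition of every $d\ge3$ at once.

Thus we need no building blocks, special graphs or case analysis, and no infinite covers or
representation theory. The theorems of Bouwer and of Conder and Poznanovi\'c come out as
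by-products. On the other hand, our graphs are large, and our covering theorem is much less
general than that of Spiga.

\section{Preliminaries}
\label{sec:prelims}

The material in this section is standard; see \cite{Djokovic,MMP} for covers and lifts,
and \cite{Baez} for the description of abelian covers by chains.

A {\em multigraph\/} is finite and has no loops, but may have parallel edges.
Each edge gives two arcs, $e$ and its reverse $\bar e$, and each arc has a tail and a head.
Cycles are directed, have no repeated edges or vertices, and may have length $2$.
A {\em covering\/} $\pi\colon Y\to X$ of connected multigraphs is a map on vertices and arcs
that respects tails, heads and reversal, and takes the arcs leaving each vertex $y$ bijectively
to the arcs leaving $\pi y$. It is surjective, and a walk in $X$ has a unique lift with a given
first (or last) vertex in the appropriate fibre.
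An automorphism of $X$ is a bijective covering $X\to X$; for simple graphs this is the usual
notion. We write maps on the left.
If $\alpha\in\Aut(Y)$ and $g\in\Aut(X)$ satisfy $\pi\alpha=g\pi$, then $\alpha$ is a
{\em lift\/} of $g$.

Let $X$ be a connected multigraph with $N$ vertices, and let $C$ be the abelian group generated
by its arcs, subject to $\bar e=-e$. One arc from each edge gives a basis of $C$, and we write
$\|z\|$ for the sum of the absolute values of the coordinates of $z\in C$.
For a walk $W$, let $[W]\in C$ be the sum of its arcs, so that $\|[W]\|$ is at most the length
of $W$. The {\em cycle space\/} $L$ is the subgroup generated by the elements $[Z]$ for all
cycles $Z$. The group $\Aut(X)$ acts on $C$, preserving $L$ and the norm.

A closed walk decomposes into cycles and walks $e\bar e$, so its sum lies in $L$.
Conversely, from any vertex we may take a shortest path to a cycle $Z$, go round $Z$, and return
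along the same path. This gives
\begin{equation}\label{eq:lasso}
\mbox{a closed walk of length at most $2N$ with sum $[Z]$, at any given vertex.}
\end{equation}
Hence every element of $L$ is the sum of a closed walk at any given vertex.
Also two walks $W$ and $W'$ with the same first vertex have the same last vertex if and only if
$[W]-[W']\in L$, because the homomorphism taking each arc to the formal difference of its head
and tail vanishes on $L$.

Now fix a vertex $o$ of $X$, and let $K$ be a subgroup of finite index in $L$.
The multigraph $X_K$ has as its vertices the elements $y=[W]+K$ of $C/K$, where $W$ is a walk
starting at $o$. Let $\pi y$ be the last vertex of $W$.
For each arc $e$ leaving $\pi y$ there is an arc $(y,e)$ from $y$ to $y+e$, with reverse
$(y+e,\bar e)$, and we put $\pi(y,e)=e$.
The lift of a walk $W$ that starts at $y$ ends at $y+[W]$. So $X_K$ is connected,
$\pi\colon X_K\to X$ is a covering, and
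\begin{equation}\label{eq:K}
K=\{\,[\pi W] : W \mbox{ is a closed walk in } X_K\}.
\end{equation}
The group $T=L/K$ acts on $X_K$ by the {\em translations\/} $y\mapsto y+z$ and
$(y,e)\mapsto(y+z,e)$, and acts regularly on the fibre over each vertex and each arc.
Any lift of the identity agrees with some translation at one vertex, and hence everywhere,
by uniqueness of lifts of walks.

\begin{Lemma}\label{lemma:lift}
An automorphism $g$ of $X$ lifts to $X_K$ if and only if $gK=K$.
\end{Lemma}
\begin{proof}
A lift of $g$ permutes the closed walks of $X_K$, and so $gK=K$ by \eqref{eq:K}.
Conversely, if $gK=K$ then $g$ acts on $C/K$. Taking a walk $U$ from $o$ to $go$, we obtain a
lift $\alpha$ by setting $\alpha y=[U]+gy$ and $\alpha(y,e)=(\alpha y,ge)$.
\end{proof}

\section{Automorphisms of abelian covers}
\label{sec:projection}

In this section we show that when $K$ has no short non-zero vectors, all automorphisms of $X_K$
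are lifts. Call a multigraph {\em admissible\/} if it is connected, each vertex has valency at
least $3$, and each edge lies on a cycle.

We begin by showing that a covering is determined by its effect on sums of closed walks.
For $Y=X$ this is the known fact that $\Aut(X)$ acts faithfully on $L$;
compare \cite[Section~3]{PS}.

\begin{Lemma}\label{lemma:rigid}
Let $X$ be admissible, and let $\pi,\pi'\colon Y\to X$ be coverings such that
$[\pi W]=[\pi'W]$ for every closed walk $W$ in $Y$. Then $\pi=\pi'$.
\end{Lemma}
\begin{proof}
First we claim that for every arc $a$ of $Y$,
\begin{equation}\label{eq:claim}
\mbox{every cycle of $X$ containing the arc $\pi a$ contains the arc $\pi'a$.}
\end{equation}
Let $Z$ be a cycle that begins with $\pi a$. Lifting $Z$ permutes the finite fibre over its
first vertex, so there is a closed walk $W$ beginning with $a$ such that $\pi W$ is $Z$
repeated $k$ times, for some $k\ge1$. Then $[\pi'W]=k[Z]$, and so $\pi'W$ uses each arc of $Z$
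at least $k$ times. This accounts for its entire length, which proves \eqref{eq:claim}.

Next, take a longest path in $X$, with vertices $v_0,v_1,\dots$ and arcs $p_1,p_2,\dots\,$.
There are two arcs $e$ and $f$ other than $p_1$ that leave $v_0$. By maximality their heads lie
on the path, say at $v_i$ and $v_j$ respectively, where $1\le i\le j$. The cycles
$$
(e,\bar p_i,\dots,\bar p_1)\quad\mbox{and}\quad(e,p_{i+1},\dots,p_j,\bar f)
$$
have only the arc $e$ in common. Hence by \eqref{eq:claim}, if $\pi a=e$ then $\pi'a=e$.
In particular, $\pi$ and $\pi'$ agree at some vertex.

Finally, suppose they agree at the tail of an arc $a$. Since $\pi a$ lies on a cycle,
\eqref{eq:claim} shows that $\pi a$ and $\pi'a$ are arcs of one cycle with the same tail.
So they are equal, and $\pi$ and $\pi'$ agree also at the head of $a$.
As $Y$ is connected, $\pi=\pi'$.
\end{proof}

The next proof recognises translations by the fact that they move every vertex only a short
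distance. This idea is familiar from the study of infinite periodic graphs in crystallography;
see \cite{Klee,Eon}. A projection theorem of a similar kind is given by Spiga
\cite[Theorem~1.2]{Spiga}, and we claim no priority for statements of this type.

\begin{Proposition}\label{prop:project}
Let $X$ be admissible, with $N$ vertices, and let $K$ be a subgroup of finite index in $L$ whose
non-zero elements all have norm greater than $4N+2$. Then $X_K$ is a simple graph, and each of
its automorphisms is a lift of an automorphism of $X$.
\end{Proposition}
\begin{proof}
Two arcs $(y,e)$ and $(y,f)$ with the same head would give an element $e-f$ of $K$ of norm $2$,
so $X_K$ is simple.

Let $\alpha\in\Aut(X_K)$, and let $\sigma$ be the translation by $[Z]$, for a cycle $Z$ of $X$.
By \eqref{eq:lasso}, $\sigma$ moves each vertex a distance of at most $2N$, and therefore so
does $\beta=\alpha\sigma\alpha^{-1}$.
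For each vertex $y$, choose a walk $P_y$ of length at most $2N$ from $y$ to $\beta y$.
If $a$ is an arc from $y$ to $y'$, then $a$ and $P_{y'}$, followed by the reverses of $\beta a$
and $P_y$, form a closed walk of length at most $4N+2$.
The sum of its projection lies in $K$ by \eqref{eq:K}, and hence is zero. In other words,
$$
\pi\beta a-\pi a \ = \ [\pi P_{y'}]-[\pi P_y] \quad\mbox{in } C.
$$
When we add these equations along a closed walk $W$, the right-hand sides cancel, leaving
$[\pi\beta W]=[\pi W]$. Thus $\pi\beta=\pi$ by Lemma~\ref{lemma:rigid}, and so $\beta\in T$.

Since the translations $\sigma$ generate $T$, it follows that $\alpha$ normalises $T$.
Hence $\alpha$ permutes the orbits of $T$ on vertices and on arcs. These are the fibres of
$\pi$, and so $\alpha$ induces an automorphism of $X$, of which it is a lift.
\end{proof}

\section{Lifting a centraliser}
\label{sec:centralisers}

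We now choose the subgroup $K$.

\begin{Theorem}\label{thm:centraliser}
Let $X$ be admissible, with $N$ vertices, let $q_1,\dots,q_r\in\Aut(X)$ where $r\ge1$, and let
$G$ be the centraliser of $\{q_1,\dots,q_r\}$ in $\Aut(X)$.
For any integer $\lambda\ge 4N+4$, put
$$
\tau=q_1+\lambda q_2+\dots+\lambda^{r-1}q_r
\quad\mbox{and}\quad
K=(\lambda^r-\tau)L,
$$
with $\tau$ viewed as an endomorphism of $L$.
Then $X_K$ is a finite connected simple graph, every element of $G$ lifts to $X_K$, and
$\Aut(X_K)$ consists of the lifts of the elements of $G$.
Also the order of $X_K$ is greater than $\lambda-2$.
\end{Theorem}
\begin{proof}
Let $M=1+\lambda+\dots+\lambda^{r-1}$, so that $\|\tau z\|\le M\|z\|$ for all $z\in L$, and
$\lambda^r=(\lambda-1)M+1$. For non-zero $z\in L$, the triangle inequality gives
\begin{equation}\label{eq:long}
\|(\lambda^r-\tau)z\| \ \ge \ (\lambda^r-M)\|z\| \ > \ (\lambda-2)M \ \ge \ (4N+2)M.
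\end{equation}
Hence $\lambda^r-\tau$ is injective, so $K$ has the same rank as $L$, and has finite index.
Proposition~\ref{prop:project} applies, by \eqref{eq:long}.
Also for any cycle $Z$, the element $|L:K|\,[Z]$ of $K$ is non-zero and has norm at most
$N|L:K|$, which is the order of $X_K$. So this order exceeds $\lambda-2$.

By Lemma~\ref{lemma:lift}, it remains to show that $g\in\Aut(X)$ preserves $K$ if and only if
$g\in G$. If $g\in G$, then $g$ commutes with $\tau$, and so $gK=K$.
Conversely, suppose $gK=K$, and let $z=[Z]$ for a cycle $Z$. Then $K$ contains
$$
(\lambda^r-\tau)gz-g(\lambda^r-\tau)z \ = \ \sum_{i=1}^{r}\lambda^{i-1}w_i,
\quad\mbox{where } w_i=gq_iz-q_igz.
$$
This element has norm at most $2NM$, so it is zero by \eqref{eq:long}.
If some $w_i$ were non-zero, then the first such $w_i$ would be divisible by $\lambda$ in $C$,
which is impossible because its coordinates lie between $-2$ and $2$.
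Thus for each $i$ the automorphisms $gq_i$ and $q_ig$ agree on $L$, and by
Lemma~\ref{lemma:rigid} (with $Y=X$) they are equal. Hence $g\in G$.
\end{proof}

\section{Realisability}
\label{sec:realise}

All that is left is to find a centraliser with the required orbits on arcs.

\begin{Theorem}[Conder, Pisanski and \v{Z}itnik]\label{thm:realisable}
A marked partition of a positive integer is the arc-type of a finite connected simple
vertex-transitive graph if and only if it is neither $1+1$ nor $(1+1)$.
\end{Theorem}
\begin{proof}
The connected regular graphs of valency $1$ or $2$ are $K_2$ and the cycles, with arc-types $1$
and $2$. So let $\Pi$ be a marked partition of $d\ge3$, written as in \eqref{arctype}.
Put $r=t+s$ and $(k_1,\dots,k_r)=(n_1,\dots,n_t,m_1,\dots,m_s)$, and let $u_1,\dots,u_r$ be
the standard generators of the additive group
$$
Q=\bZ_2^{\,t}\times\bZ_3^{\,s}.
$$
Let $X$ be the multigraph with vertex-set $Q$ in which each unordered pair $\{v,v+u_i\}$ is
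joined by $k_i$ edges, numbered $1,\dots,k_i$. It is connected and $d$-valent.
If $r\ge2$ then each edge lies on a $4$-cycle, while if $r=1$ then $k_1\ge2$ and each edge lies
on a $2$-cycle. Hence $X$ is admissible.

The group $Q$ acts on $X$ by addition, preserving the numbers of the edges.
Let $q_i$ be the automorphism given by $u_i$, and let $G$ be the centraliser of
$\{q_1,\dots,q_r\}$. Define the {\em direction\/} of an arc from $v$ to $w$ to be $w-v\in Q$.
Every $g\in G$ satisfies $g(v\pm u_i)=g(v)\pm u_i$, and so preserves directions.
On the other hand, $G$ contains $Q$, since $Q$ is abelian. For each $i$ it also contains the
automorphisms that renumber the edges joining all the pairs $\{v,v+u_i\}$ by one and the same
permutation of $\{1,\dots,k_i\}$, and fix everything else.
Thus $G$ is vertex-transitive, and two arcs lie in the same orbit of $G$ exactly when they have
the same direction.

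Now let $Y=X_K$ be given by Theorem~\ref{thm:centraliser}.
Then $\Aut(Y)$ projects onto $G$, and its subgroup $T$ is transitive on every fibre.
So $Y$ is vertex-transitive, and two arcs of $Y$ lie in the same orbit of $\Aut(Y)$ exactly when
their projections have the same direction.
The orbit with direction $u_i$ is paired with the one with direction $-u_i$, and each has
$k_i$ arcs leaving any given vertex.
Since $u_i=-u_i$ if and only if $i\le t$, the arc-type of $Y$ is $\Pi$.
\end{proof}

For example, when $\Pi=(m+m)$ with $m\ge2$, the multigraph $X$ is a triangle with $m$-fold edges,
and $K=(\lambda-q_1)L$ where $q_1$ is a rotation. Every $\lambda\ge16$ then gives a
half-arc-transitive graph of valency $2m$.

The same graphs give the theorem of Conder and Poznanovi\'c \cite{CP}, with some extra
information about the groups.

\begin{Corollary}
Every marked partition of an integer $d\ge3$ is the arc-type of infinitely many connected
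Cayley graphs for finite metabelian groups.
\end{Corollary}
\begin{proof}
In the above proof, let $R$ be the group of all lifts of elements of $Q$.
Then $R/T\cong Q$, so $R$ is metabelian. Also $R$ is transitive on the vertices of $Y$, whose
number is $|Q||T|=|R|$. Hence $R$ acts regularly, and $Y$ is a Cayley graph for $R$.
The order of $Y$ tends to infinity with $\lambda$.
\end{proof}

Finally, we recover the corollary in \cite{CPZ} about {\em edge-types}, which are obtained from
arc-types by merging each $(m_j+m_j)$ into a single term $2m_j$.

\begin{Corollary}
Every partition of a positive integer, other than $1+1$, is the edge-type of a finite
vertex-transitive graph.
\end{Corollary}
\begin{proof}
Apply Theorem~\ref{thm:realisable} with $s=0$.
\end{proof}

\end{document}
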